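\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bfk}{\mathbf{k}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp bounds on the effect of asymmetric Ekman dissipation on the downscale injection ratio in layered quasi-geostrophic turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tung--Orlando theory places the break in the atmospheric energy spectrum at $k_t=(\eta/\eps)^{1/2}$, where $\eta$ and $\eps$ are the rates at which potential enstrophy and energy are supplied to the downscale range. In the two-layer quasi-geostrophic model, large-scale thermal forcing alone puts $k_t$ near the Rossby wavenumber $k_R$. The change caused by Ekman drag on the bottom layer has so far been estimated under phenomenological assumptions, with conflicting conclusions. We bound it for the full nonlinear equations. Under white-in-time thermal forcing, when drag exceeds viscous damping at $k_R$, every stationary state has $k_t\ge k_R/\sqrt2$. For any number of layers the corresponding bound is the wavenumber of the first surface mode. In two layers the drag raises $k_t$ whenever an explicit Reynolds number exceeds $2$, and $k_t$ diverges with that number. Exact solutions show that these constants are optimal. We also construct thermal forces on a single large-scale shell for which the drag makes $k_t$ arbitrarily large. Finally, we prove that the flux inequality $k^2\Pi_E\le\Pi_G$ can be violated for every positive drag and viscosity, and that violations are too small to support an extended $k^{-5/3}$ inertial range beyond $k_R$.
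\end{abstract}

\section{Introduction}

The atmospheric energy spectrum measured by \citet{NG85} falls as $k^{-3}$ at synoptic scales and as $k^{-5/3}$ at smaller scales. \citet{TO03} obtained a similar spectrum from a two-layer quasi-geostrophic model. They attributed it to simultaneous downscale cascades of potential enstrophy and energy, with fluxes $\eta$ and $\eps$, so that the slope changes near $k_t=(\eta/\eps)^{1/2}$. \citet{S04} objected that $k_t$ must then lie at the dissipation scale, and \citet{T04} disputed the objection. Two theoretical questions came out of this exchange. What value of $\eta/\eps$ do the forcing and the large-scale drag produce? Can the model carry the corresponding energy flux to small scales?

The first question was posed by \citet{G12}. He showed that under thermal forcing the injection spectra satisfy $F_G(k)=(k^2+k_R^2)F_E(k)$, which gives $k_t\approx k_R$ if drag is ignored. He then argued that Ekman drag on the bottom layer lowers $k_t$, provided that baroclinic energy dominates in the forcing range. In a second argument he replaced the drag by a reduction of the bottom-layer forcing, and found that $k_t$ can fall to the order of the forcing wavenumber. Later, \citet{G18} reached the opposite conclusion, $k_t>k_R$, from the expectation that the partition of potential enstrophy between the layers settles at a fixed point. All three arguments rest on an assumption about the flow that is not derived from the equations.

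The second question concerns the flux inequality $k^2\Pi_E(k)\le\Pi_G(k)$, due to Danilov, which holds beyond the forcing range in two-dimensional turbulence. \citet{GT07} observed that its proof fails when the layers are damped differently. \citet{G14} gave sufficient conditions for it to persist, and \citet{IOW19} found no violation in their simulations. To our knowledge, no solution has been proved to violate it.

In this paper we answer both questions without a closure assumption. The main tool is that the drag does not enter the potential enstrophy budgets of the upper layers, while the energy budget limits the velocity of the bottom layer. For two layers under white-in-time thermal forcing, with hyperviscosity $\nu$ of order $p$ and drag $\nu_E\ge\nu k_R^{2p}$, these facts give
\begin{equation}
k_t\ \ge\ \max\left\{\frac{k_R}{\sqrt2},\ \left(\frac{\cR}{2}\right)^{1/(2p+2)}k_I\right\},
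\qquad \cR=\frac{\eps_I}{\nu k_I^{2p}V^2}.
\label{eq:main}
\end{equation}
Here $\eps_I$ is the power input, $V^2$ is the mean square velocity, and $k_I$ is the value of $k_t$ without drag. Neither constant can be improved. Thus the decrease predicted by \citet{G12} is limited, and it occurs only when $\cR\le2$. For $\cR>2$ the increase anticipated by \citet{G18} always occurs.

The use of stationary budgets and interpolation inequalities follows the work of \citet{E96}, \citet{TS02} and \citet{AD06} on the two-dimensional Navier--Stokes equations. The additional difficulty here is that drag on one layer can create potential enstrophy, so that the total budget contains a term of unknown sign and size.

Section 2 sets out the model and its budgets. Section 3 proves the lower bounds for any number of layers. Section 4 determines the direction of the shift in the two-layer model, and section 5 treats the flux inequality. Section 6 discusses the results and their limits. The longer constructions are in the appendices.

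\section{The layered model and its budgets}

Consider $n\ge2$ layers on a periodic square with smallest wavenumber $k_0$. All fields have zero spatial mean. Let $h_\alpha>0$ be proportional to the thickness of layer $\alpha$, and write $(\phi,\psi)=\sum_\alpha h_\alpha\phi_\alpha\psi_\alpha$ and $|\psi|^2=(\psi,\psi)$. The potential vorticity is $q=\nabla^2\psi-S\psi$, where the self-adjoint stretching matrix $S$ is defined by
\begin{equation}
(\psi,S\psi)=\sum_{\alpha=1}^{n-1}g_\alpha(\psi_\alpha-\psi_{\alpha+1})^2,\qquad g_\alpha>0.
\end{equation}
Its smallest positive eigenvalue is $k_R^2$. With $J(a,b)=a_xb_y-a_yb_x$, the governing equations are
\begin{equation}
\frac{\partial q_\alpha}{\partial t}+J(\psi_\alpha,q_\alpha)
=f_\alpha-\nu(-\nabla^2)^p\nabla^2\psi_\alpha-\delta_{\alpha n}\nu_E\nabla^2\psi_n,
\label{eq:model}
\end{equation}
where $\nu,\nu_E>0$ and $p\ge1$. The forcing is called \emph{thermal} if $\sum_\alpha h_\alpha f_\alpha=0$, which is the form produced by heating at the interfaces. The Jacobians conserve the energy $E$ and the potential enstrophy $G_\alpha$ of each layer, which are the spatial means of $-(\psi,q)/2$ and $h_\alpha q_\alpha^2/2$.

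It is convenient to separate the bottom layer from the others. Put $u_\alpha=h_\alpha^{1/2}\psi_\alpha$ for $\alpha<n$ and $w=h_n^{1/2}\psi_n$. Then
\begin{equation}
(\psi,S\psi)=u\cdot Au-2w\,b\cdot u+sw^2,\qquad b\cdot A^{-1}b=s,
\label{eq:block}
\end{equation}
where $A$ is symmetric and positive definite, $b$ is a vector, and $s=g_{n-1}/h_n$. The second identity holds because the minimum of $(\psi,S\psi)$ at fixed $w$ is zero.

Let $k_S^2$ be the smallest eigenvalue of $A$. Its eigenvector is the gravest vertical mode with the bottom layer at rest, known in oceanography as the first surface mode \citep{L17}. For $n$ identical layers with equal $g_\alpha$ this mode is $\cos[\pi(2\alpha-1)/(4n-2)]$, and
\begin{equation}
\frac{k_S}{k_R}=\frac{\sin[\pi/(4n-2)]}{\sin[\pi/(2n)]}.
\end{equation}
The ratio is $1/\sqrt2$ for $n=2$ and tends to $1/2$ for large $n$. By \emph{the two-layer model} we mean $h_1=h_2=1$ and $g_1=F\equiv k_R^2/2$. In that case $u=\psi_1$, $w=\psi_2$ and $A=b=s=k_S^2=F$.

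A \emph{stationary state} is either a statistically stationary solution with finite mean potential enstrophy dissipation, or a limit of long-time averages along a solution with bounded potential enstrophy. The existence theory parallels that of the two-dimensional Navier--Stokes equations \citep{B94,CBK22}, and we do not assume that the state is unique. Let $\avg{\cdot}$ denote the average over space and over the state. For a quadratic expression, $\avg{\cdot}_k$ is the contribution of the wavevectors of length $k$.

Let $\eps_I$ and $\eta_I$ be the mean rates at which $f$ injects $E$ and $\sum_\alpha G_\alpha$, and put $k_I^2=\eta_I/\eps_I$. Let $\eta_U$ be the part of $\eta_I$ injected into the upper layers $\alpha<n$. Following \citet{G12}, the downscale injection rates are the combined contributions of the forcing and the drag, summed over wavenumbers:
\begin{equation}
\eps=\eps_I-\nu_E\sum_kk^2\avg{w^2}_k,\qquad
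\eta=\eta_I-\nu_Eh_n\avg{q_n\nabla^2\psi_n}.
\label{eq:net}
\end{equation}
Multiply \eqref{eq:model} by $h_\alpha\psi_\alpha$ or $h_\alpha q_\alpha$ and average, using It\^o's formula if the forcing is white in time. This gives the three budgets
\begin{align}
\eps&=\nu\sum_kk^{2p+2}\avg{|\psi|^2}_k,\label{eq:bE}\\
\eta&=\nu\sum_kk^{2p+2}\avg{k^2|\psi|^2+(\psi,S\psi)}_k,\label{eq:bG}\\
\eta_U&=\nu\sum_kk^{2p+2}\avg{u\cdot(k^2+A)u-w\,b\cdot u}_k.\label{eq:bU}
\end{align}
We exclude the state of rest, so that $0<\eps\le\eps_I$, and define
\begin{equation}
k_t^2=\eta/\eps,\qquad V^2=\sum_kk^2\avg{|\psi|^2}_k.
\end{equation}
Without drag we would have $k_t=k_I$.

\section{Bounds on the injection ratio in general}

By \emph{white thermal forcing} we mean a finite sum $f=\sum_j\sigma_j\varphi_j(\mathbf x)\dot W_j$. Here $\varphi_j$ is a real Fourier mode with unit mean square and wavenumber $k_j\le k_f$, the $W_j$ are independent Wiener processes, and each $\sigma_j\in\mathbb R^n$ satisfies $\sum_\alpha h_\alpha\sigma_{j\alpha}=0$. The injection rates are then independent of the flow:
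\begin{equation}
\eps_I=\frac12\sum_j(\sigma_j,(k_j^2+S)^{-1}\sigma_j),\qquad
\eta_I=\frac12\sum_j|\sigma_j|^2,\qquad
\eta_U=\frac12\sum_j\sum_{\alpha<n}h_\alpha\sigma_{j\alpha}^2.
\label{eq:white}
\end{equation}
We first show that such forcing cannot supply energy without supplying potential enstrophy to the undamped layers.

\begin{lemma}\label{lem}
White thermal forcing satisfies $\eta_U\ge k_S^2\eps_I$.
\end{lemma}

\begin{proof}
For each term in \eqref{eq:white},
\[
(\sigma,(k^2+S)^{-1}\sigma)=\max_\phi\,[2(\sigma,\phi)-(\phi,(k^2+S)\phi)]
\le\sup_\phi\,[2(\sigma,\phi)-(\phi,S\phi)].
\]
Since $\sigma$ is thermal, the last bracket is unchanged when a constant is added to every component of $\phi$. We may therefore take $\phi_n=0$. Then $(\phi,S\phi)\ge k_S^2|\phi|^2$, and the supremum is at most $k_S^{-2}\sum_{\alpha<n}h_\alpha\sigma_\alpha^2$.
\end{proof}

The first bound involves the ratio of viscous damping to drag at the deformation scale, measured by
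\begin{equation}
\delta=\frac{\nu m^{p+1}}{k_S^2\nu_E},\qquad m=\max(s,k_S^2).
\end{equation}

\begin{proposition}\label{p:floor}
For any forcing, every stationary state satisfies
\begin{equation}
\eta\ge k_S^2\,[\eps-\delta(\eps_I-\eps)].
\label{eq:any}
\end{equation}
If $\delta\le1/2$ and $\eta_U\ge k_S^2\eps_I$, as for white thermal forcing, then $k_t\ge k_S$.
\end{proposition}

\begin{proof}
Write $\xi=k^2$ and let $0\le\mu<1$. By \eqref{eq:block} and the budgets,
\begin{equation}
\eta-k_S^2\eps-\mu(\eta_U-k_S^2\eps)=\nu\sum_k\xi^{p+1}\avg{Q}_k,
\label{eq:comb}
\end{equation}
where
\[
Q=(1-\mu)\,u\cdot(\xi+A-k_S^2)u-(2-\mu)\,w\,b\cdot u+[\xi+s-(1-\mu)k_S^2]\,w^2.
\]
Every eigenvalue $a$ of $A$ has $a\ge k_S^2$, and hence $a/(\xi+a-k_S^2)\le\max(1,k_S^2/\xi)$. With \eqref{eq:block} this gives
\[
b\cdot(\xi+A-k_S^2)^{-1}b\le s\max(1,k_S^2/\xi).
\]
Minimizing over $u$, we obtain $Q\ge-H_\mu w^2$, where
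\[
H_\mu=c_\mu s\max(1,k_S^2/\xi)+(1-\mu)k_S^2-\xi-s,\qquad c_\mu=\frac{(2-\mu)^2}{4(1-\mu)}.
\]

We use $\mu=0$ and $\mu=2/3$, for which $c_0=1$ and $c_{2/3}=4/3$. For $\xi\le k_S^2$,
\[
\xi H_0=(k_S^2-\xi)(s+\xi)\le m^2,\qquad \xi H_{2/3}\le\xi H_0+\tfrac13sk_S^2\le\tfrac43m^2.
\]
For $\xi\ge k_S^2$ we have $H_0\le0$ and $H_{2/3}=(s+k_S^2)/3-\xi\le2m/3-\xi$. Thus, for both values of $\mu$, we have $\xi H_\mu\le c_\mu m^2$ everywhere and $H_\mu\le0$ for $\xi\ge m$. Since $p\ge1$, it follows that $\xi^pH_\mu\le c_\mu m^{p+1}$ for all $\xi$.

By \eqref{eq:net}, $\sum_k\xi\avg{w^2}_k=(\eps_I-\eps)/\nu_E$. Therefore \eqref{eq:comb} yields
\begin{equation}
\eta-k_S^2\eps\ge\mu(\eta_U-k_S^2\eps)-c_\mu\delta k_S^2(\eps_I-\eps).
\end{equation}
The choice $\mu=0$ is \eqref{eq:any}. For $\mu=2/3$ and $\eta_U\ge k_S^2\eps_I$, the right side is at least $\frac23(1-2\delta)k_S^2(\eps_I-\eps)$, which is non-negative when $\delta\le1/2$.
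\end{proof}

Inequality \eqref{eq:any} also covers forcing that depends on the flow. It shows that $k_t$ can fall appreciably below $k_S$ only if the fraction $\eps/\eps_I$ of the energy that escapes the drag is $O(\delta)$.

The second bound grows as the viscosity decreases.

\begin{proposition}\label{p:growth}
For any forcing, every stationary state satisfies
\begin{equation}
[\max(k_t^2,s)]^{p+1}\ge\frac{\eta_U}{\nu V^2}.
\label{eq:growth}
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda=\max(k_t^2,s)$. Since $\eta\le\Lambda\eps$, it suffices to show that
\[
\nu\Lambda^{p+1}V^2+(p+1)(\eta-\Lambda\eps)-\eta_U\ge0.
\]
Put $v=u-wA^{-1}b$. By \eqref{eq:block}, $(\psi,S\psi)=v\cdot Av$ and $u\cdot Au-w\,b\cdot u=v\cdot Av+w\,b\cdot v$. The budgets then turn the left side into $\nu\sum_k\xi\avg{P}_k$, with
\[
P=[\Lambda^{p+1}-(p+1)\Lambda\xi^p+p\,\xi^{p+1}]\,|\psi|^2+\xi^p\,[\xi w^2+p\,v\cdot Av-w\,b\cdot v].
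\]
Minimizing over $v$ gives $p\,v\cdot Av-w\,b\cdot v\ge-sw^2/(4p)\ge-\Lambda w^2/(4p)$. With $z=\xi/\Lambda$,
\[
\Lambda^{-p-1}P\ge[1-(p+1)z^p+pz^{p+1}]\,|\psi|^2+z^p\Big(z-\frac1{4p}\Big)w^2.
\]
The first coefficient is non-negative by Young's inequality, and so is the second if $z\ge1/(4p)$. If $z<1/(4p)$, the first is at least $1-(p+1)/(4p)\ge1/2$ and the second is at least $-1/16$. Since $w^2\le|\psi|^2$, we have $P\ge0$ in both cases.
\end{proof}

Both the bound $k_t\ge k_S$ and the constant in \eqref{eq:growth} are optimal for every stratification. In Appendix~\ref{app:laminar} we exhibit exact stationary states, under white thermal forcing at a single wavenumber $k$, for which
\begin{equation}
k_t^2\to k^2+k_S^2,\qquad \frac{\eta_U}{\nu V^2}\to k^{2p}(k^2+k_S^2)\qquad\text{as }\nu\to0.
\label{eq:limits}
\end{equation}
The first bound is approached for $k\ll k_S$, on a large domain, and the second for $k^2\gg m$.

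\section{The direction of the shift in the two-layer model}

We now specialize to two layers, and write $U_\alpha=\avg{\psi_\alpha^2}_k$ and $C_{12}=\avg{\psi_1\psi_2}_k$. Under white thermal forcing, \eqref{eq:white} gives
\begin{equation}
\eta_U=\tfrac12\eta_I=\tfrac12k_I^2\eps_I,\qquad k_R^2\le k_I^2\le k_R^2+k_f^2.
\label{eq:half}
\end{equation}
Also $\delta=2^{-p}\nu k_R^{2p}/\nu_E$. The number $\cR$ in \eqref{eq:main} is the viscous damping time at $k_I$ divided by the time $V^2/\eps_I$ over which the forcing renews the kinetic energy.

\begin{corollary}\label{cor}
Consider any stationary state of the two-layer model under white thermal forcing.
\begin{enumerate}
\item[(a)] If $\nu k_R^{2p}\le\nu_E$, then \eqref{eq:main} holds.
\item[(b)] For all $\nu$ and $\nu_E$, if $\cR>2$ then $k_t\ge(\cR/2)^{1/(2p+2)}k_I>k_I$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:half}, Proposition~\ref{p:growth} reads $[\max(k_t^2,F)]^{p+1}\ge(\cR/2)k_I^{2p+2}$. In case (a), $k_t^2\ge F$ by Proposition~\ref{p:floor}. In case (b) the right side exceeds $F^{p+1}$, so the maximum is again $k_t^2$.
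\end{proof}

The corollary also holds for forcing by an imposed uniform shear $U$, where $f_1=-U\partial_xq_1-FU\partial_x\psi_1$ and $f_2=FU\partial_x\psi_2$. Integration by parts gives the familiar relations $\eps_I=FU\avg{\psi_1\partial_x\psi_2}$ and $\eta_U=\eta_I/2=F\eps_I$, which are all that the proof needs.

\subsection{Case 1: Laminar flow}

Let the white thermal force be proportional to $\cos ky$. Flows that depend only on $y$ have vanishing Jacobians, so there is an exact Gaussian stationary state confined to this mode. Put $\xi=k^2$, $a=\nu k^{2p}$ and $a'=a+\nu_E$. The budgets of $G_1$, $G_2$ and $E$ are
\begin{gather*}
a\xi[(\xi+F)U_1-FC_{12}]=a'\xi[(\xi+F)U_2-FC_{12}]=\eta_I/2,\\
\xi(aU_1+a'U_2)=\eps_I=\eta_I/(\xi+2F).
\end{gather*}
They give $\xi C_{12}=-\eps_I/(a+a')$ and $\eta=\eta_I(a+a')/(2a')$. By \eqref{eq:bE} and \eqref{eq:bG}, $(\xi+F)\eps=\eta+2Fa\xi C_{12}$. Hence
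\begin{equation}
k_t^2=\frac{(k^2+F)(k^2+2F)}{k^2+F+F\,[\nu_E/(\nu_E+2\nu k^{2p})]^2}.
\end{equation}
As $\nu_E/\nu$ increases from zero to infinity, $k_t^2$ decreases from $k^2+k_R^2$ to $k^2+k_R^2/2$. In these states the drag does lower $k_t$.

For $\nu\to0$ the same states have
\[
\cR=\frac{\eps_I}{\eps}\Big(\frac{k}{k_I}\Big)^{2p}\to\frac{2\,k^{2p}(k^2+F)}{(k^2+2F)^{p+1}},
\]
which approaches $2$ for $k\gg k_R$. The threshold in Corollary~\ref{cor}(b) therefore cannot be lowered.

\subsection{Case 2: Large Reynolds number}

Fix the white thermal force and let $\nu\to0$. By Corollary~\ref{cor}, $k_t\to\infty$ along any family of states with $\nu V^2\to0$. If the kinetic energy stays bounded, $k_t$ grows at least as fast as $\nu^{-1/(2p+2)}$. Conversely, $k_t$ can remain of order $k_R$ only if the kinetic energy diverges as $1/\nu$, which is the laminar rate.

This also constrains the interlayer spectrum. In the analysis of \citet{G12}, the drag lowers the injection ratio at a given wavenumber when $U_2+C_{12}<0$ there. From \eqref{eq:net},
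\begin{equation}
\eta-k_I^2\eps=\nu_E\sum_kk^2\,[F(U_2+C_{12})+(k_I^2-k_R^2-k^2)U_2].
\label{eq:sum}
\end{equation}
Subtracting \eqref{eq:bU} from \eqref{eq:bG} and using $U_2-C_{12}\ge-U_1/4$, we also have
\begin{equation}
\eta\ge\eta_U-F\eps/4.
\label{eq:quarter}
\end{equation}
For $k_t>k_I$, the left side of \eqref{eq:sum} is therefore at least $\eta_U(k_t^2-k_I^2)/(k_t^2+F/4)$, which tends to $k_I^2\eps_I/2$ as $k_t\to\infty$. The last term in the bracket contributes at most $(k_I^2-k_R^2)\eps_I$. Using \eqref{eq:half}, we conclude that
\begin{equation}
\liminf_{\cR\to\infty}\ \frac{\nu_E}{\eps_I}\sum_kk^2(U_2+C_{12})\ge1-\frac{k_f^2}{k_R^2}.
\end{equation}
For $k_f<k_R$ and large $\cR$, the sum is positive, however the energy is divided between the barotropic and baroclinic modes.

\subsection{Case 3: An unbounded increase under single-shell forcing}

The number $\cR$ is a property of the state, so Case 2 does not by itself produce a flow in which the drag raises $k_t$. The next result does. It has no hypothesis on the flow.

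\begin{proposition}\label{p:unbounded}
Fix $\nu_E$, $k_R$, and an integer multiple $k_f$ of $k_0$ such that $k_R/k_f$ is not an even integer. For every $M>0$ and all sufficiently small $\nu$, there is a bounded deterministic thermal force, spanned by $\cos k_fx$, $\sin k_fx$ and $\sin k_fy$, with the following property. The solution starting from rest is bounded, and its long-time averages satisfy
\[
k_I^2=k_f^2+k_R^2,\qquad k_t>M.
\]
\end{proposition}

Without drag, every thermal force on this shell gives exactly $k_t^2=k_f^2+k_R^2$. The increase is therefore due entirely to the drag, and it occurs even when $k_f\ll k_R$. The force consists of identical pulses separated by pauses, and only the lengths of the pauses depend on $\nu$. The proof is in Appendix~\ref{app:pulse}.

\section{The flux inequality}

Let $\Pi_E(K)$ and $\Pi_G(K)$ be the mean nonlinear fluxes of energy and total potential enstrophy into the wavenumbers $k>K$ of the two-layer model. If those wavenumbers are unforced, then $\Pi_E=\sum_{k>K}D_E$ and $\Pi_G=\sum_{k>K}D_G$, where the dissipation spectra are
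\begin{align}
D_E&=\nu k^{2p+2}(U_1+U_2)+\nu_Ek^2U_2,\\
D_G&=k^2D_E+F\nu k^{2p+2}(U_1+U_2-2C_{12})+F\nu_Ek^2(U_2-C_{12}).\label{eq:DG}
\end{align}
Only the last term can be negative. We show in Appendix~\ref{app:wave} that it can prevail in an actual solution.

\begin{proposition}\label{p:violation}
For all positive $\nu$, $\nu_E$ and $k_R$ there is a thermal force, supported on $k\le\sqrt2k_0$, and a smooth travelling-wave solution of \eqref{eq:model}, such that $K^2\Pi_E(K)>\Pi_G(K)$ on an interval of $K$ beyond the forcing range. If $\nu$ is small enough, they can be chosen so that
\[
\Pi_G(K)<0<\Pi_E(K)\qquad\text{for all }\sqrt2k_0\le K<\sqrt5k_0.
\]
\end{proposition}

This is consistent with the sufficient condition $\nu_Ek_R^2\le4\nu k^{2p}(k^2-K^2)$ of \citet{G12b,G14}. That condition is needed at every active wavenumber $k>K$, and it fails when $k$ is close to $K$.

The size of any violation is nevertheless limited. Summing \eqref{eq:DG} over $k>K$ and using $U_2-C_{12}\ge-U_1/4$ gives
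\begin{equation}
K^2\Pi_E(K)-\Pi_G(K)\le\frac{k_R^2}{8}\,\nu_E\sum_{k>K}k^2U_1.
\end{equation}
In an inertial energy cascade, the kinetic energy beyond $K$ is renewed faster than drag can act, so that $\nu_E\sum_{k>K}k^2U_1\le\Pi_E(K)$. Wherever this holds,
\begin{equation}
K^2\le\frac{\Pi_G(K)}{\Pi_E(K)}+\frac{k_R^2}{8}.
\end{equation}
Suppose that such a range carries the fluxes $\eps$ and $\eta$, and that $k_t\ge k_R/\sqrt2$ as in Corollary~\ref{cor}. Then it ends no later than $K=(\sqrt5/2)\,k_t\approx1.12\,k_t$.

One can also bound the energy flux in terms of the control parameters alone. Let $\theta=\psi_1-\psi_2$. Besides white forcing, we consider Newtonian relaxation $f_1=-f_2=rF(\theta-\theta_*)$, with $r>0$, towards a fixed profile $\theta_*$ supported on $k\le k_f$.

\begin{proposition}\label{p:sink}
Let $K\ge k_f$. Under white thermal forcing, every stationary state satisfies
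\begin{equation}
\Pi_E(K)\le\frac{\eps_I}{K^2}\left[k_I^2+\frac{k_R^2}{4}\Big(\frac{\nu_E}{\nu k_0^{2p}}\Big)^{1/2}\right].
\label{eq:sinkA}
\end{equation}
Under Newtonian relaxation, every stationary state satisfies
\begin{equation}
\Pi_E(K)\le\frac{k_R^2}{4K^2}\,[\,r(k_f^2+k_R^2)+\nu_Ek_R^2\,]\,\avg{\theta_*^2}.
\label{eq:sinkB}
\end{equation}
\end{proposition}

\begin{proof}
Let $V_\alpha^2=\sum_kk^2U_\alpha$. Under white forcing, the budget $\sum_kD_G=\eta_I$ and \eqref{eq:DG} give $K^2\Pi_E\le\eta_I+F\nu_EV_1V_2$. The energy budget gives
\[
\eps_I\ge\nu k_0^{2p}V_1^2+\nu_EV_2^2\ge2(\nu k_0^{2p}\nu_E)^{1/2}V_1V_2,
\]
and \eqref{eq:sinkA} follows.

Under relaxation, $0\le\eps_I=rF\avg{\theta(\theta_*-\theta)}$, so $\avg{\theta^2}\le\avg{\theta_*^2}$. Put $\zeta_2=\nabla^2\psi_2$ and $T=rF\sum_{k>K}k^2\avg{\theta^2}_k$. The two expressions for $\eta_I$ satisfy
\begin{align*}
\eta_I&=rF\sum_k(k^2+k_R^2)\avg{\theta(\theta_*-\theta)}_k\le\tfrac14rF(k_f^2+k_R^2)\avg{\theta_*^2}-T,\\
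\eta_I&=\eta+\nu_E\avg{\zeta_2(\zeta_2+F\theta)}\ge\eta+\tfrac12\nu_E\avg{\zeta_2^2}-\tfrac12\nu_EF^2\avg{\theta_*^2}.
\end{align*}
The flux now balances viscosity, drag and thermal damping beyond $K$, so $K^2\Pi_E\le\eta+\nu_E\avg{\zeta_2^2}+T$. These three inequalities imply \eqref{eq:sinkB}.
\end{proof}

The bound \eqref{eq:sinkB} is independent of $\nu$ and $p$. At the viscous wavenumber $K\propto\nu^{-1/(2p)}$, the bound \eqref{eq:sinkA} is $O(\nu^{1/p-1/2})$. It vanishes with $\nu$ when $p<2$, and in particular for ordinary viscosity, even if the energy of the top layer diverges.

\section{Conclusions and Discussion}

Bottom drag can move the transition wavenumber in either direction, but by very different amounts. Under white thermal forcing and small viscosity it cannot push $k_t$ below the surface-mode wavenumber, which is $k_R/\sqrt2$ for two equal layers. In particular, drag is not equivalent to removing the forcing from the bottom layer, which would reduce $k_t$ to the order of $k_f$. In the two-layer model any decrease requires $\cR\le2$. The increase has no upper limit, and it is forced when $\cR>2$.

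It follows that the injection mechanism of the two-layer model does not hold $k_t$ near $k_R$ in the limit of large Reynolds number. The flux inequality can fail, but its failure does not open an extended inertial range beyond $k_t$. For Newtonian relaxation, and for white forcing with $p<2$, the energy flux that reaches the viscous scale vanishes with $\nu$. Within the model \eqref{eq:model}, these results support the objection of \citet{S04} and agree with the picture of \citet{S80}, in which most of the energy is eventually removed by drag. They do not exclude coexisting cascades in the atmosphere, where unbalanced motions provide an energy sink that the model lacks.

Several limits should be kept in mind. We have bounded the ratio $\eta/\eps$, and have not derived the shape of the spectrum. For high-order hyperviscosity the exponent in \eqref{eq:main} is small, so a simulation of moderate resolution may still find $k_t$ within a small multiple of $k_R$. The solutions in Proposition~\ref{p:violation} are weakly nonlinear, and the force in Proposition~\ref{p:unbounded} is specially designed. We have not proved that $\cR\to\infty$ as $\nu\to0$ for a fixed generic random force; Case 1 shows that any such proof must use the non-degeneracy of the force. Finally, we have not treated the extrapolated Ekman term, whose energy dissipation has no definite sign.

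\appendix

\section{Sharpness for any number of layers}
\label{app:laminar}

Let $\hat u$ be a unit eigenvector of $A$ with eigenvalue $k_S^2$. Force the single mode $\sqrt2\cos ky$, with $h_\alpha^{1/2}\sigma_\alpha=\hat u_\alpha$ for $\alpha<n$, and choose $\sigma_n$ so that the force is thermal. The Jacobians vanish on this mode. Its amplitudes obey a linear stochastic equation whose drift strictly dissipates energy, so there is a Gaussian stationary state.

Let $u$ and $w$ now denote the amplitudes, and put $\xi=k^2$. The upper-layer potential vorticity $q_U=-(\xi+A)u+wb$ satisfies
\[
\mathrm dq_U=\nu\xi^{p+1}u\,\mathrm dt+\hat u\,\mathrm dW.
\]
Let $u_\perp$ be the part of $u$ orthogonal to $\hat u$. The corresponding part of $q_U$ is unforced, and stationarity of its variance gives
\[
\avg{u_\perp\cdot(\xi+A)u_\perp}=\avg{w\,b\cdot u_\perp}.
\]
Hence $\avg{|u_\perp|^2}\le|b|^2\avg{w^2}/\xi^2$. By \eqref{eq:net}, $\avg{w^2}\le\eps_I/(\nu_E\xi)$. Both variances are therefore bounded as $\nu\to0$.

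On the other hand $\eta_U=1/2$ is fixed, so \eqref{eq:bU} forces $\avg{(u\cdot\hat u)^2}\to\infty$. This component dominates $\eps$, $\eta$, $\eta_U$ and $V^2$, and taking ratios gives \eqref{eq:limits}.

\section{Construction of the pulsed force}
\label{app:pulse}

Here we prove Proposition~\ref{p:unbounded}. We linearize about a flow that starts and ends at rest, as in the return method of \citet{C96}. High modes are then reached through repeated interactions with a forced mode, an idea developed for the Navier--Stokes equations by \citet{AS05}.

For a thermal force on the shell $k_f$, we have $\eps_I=-\avg{f_1\theta}$ and $\eta_I=-(k_f^2+k_R^2)\avg{f_1\theta}$, which gives the stated value of $k_I$. Choose the unit of length so that $k_f=1$. Replacing $\psi(\mathbf x,t)$ by $c\psi(\mathbf x,ct)$ multiplies $\nu$ and $\nu_E$ by $c$, rescales the force, and leaves $k_t$ unchanged. For each $M$ it therefore suffices to treat one value $\nu_E=\gamma>0$, which we are free to choose.

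\paragraph{The base flow.}
Let $\Gamma(t)$ be a real, smooth, non-zero function supported in $(0,1)$, and put
\[
\bar\psi=\Psi(t)\sin y,\qquad\Psi=\Gamma'\,(1,-1)+\gamma\Gamma\,(1,0).
\]
Then $\partial_t(\bar\psi_1+\bar\psi_2)=-\gamma\bar\psi_2$. So $\bar\psi$ solves \eqref{eq:model} with $\nu=0$ and a thermal force $\bar f$ proportional to $\sin y$. Its potential vorticity is $\bar q=\bar Q\sin y$, where $\bar Q=-(1+S)\Psi$.

\paragraph{The linearized problem.}
A perturbation $\re[e^{ix}\hat q(y,t)]$ with streamfunction $\re[e^{ix}\hat\psi]$ obeys
\[
\partial_t\hat q_\alpha=i\cos y\,(\Psi_\alpha\hat q_\alpha-\bar Q_\alpha\hat\psi_\alpha)
+\delta_{\alpha2}\gamma(1-\partial_y^2)\hat\psi_2+\hat f_\alpha.
\]
We write this as $\partial_t\hat q=(\Gamma'\cA+\gamma\Gamma\cB+\gamma\cD)\hat q+\hat f$. Here $\cA$ and $\cB$ are the advection operators for $\Psi=(1,-1)$ and $\Psi=(1,0)$, and $\cD$ is the drag operator. All three are bounded on every Sobolev space of functions of $y$.

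Let $e_j$ be the perturbation with $\hat q=(1,(-1)^j)\cos jy$, and set $e_{-1}=e_1$. Its streamfunction is $-e_j/(1+j^2)$ for even $j$ and $-e_j/(1+j^2+k_R^2)$ for odd $j$. Substitution gives
\begin{equation}
\cA e_j=\frac i2\beta_j(e_{j+1}+e_{j-1}),\qquad
\beta_j=\begin{cases}(j^2-k_R^2)/(1+j^2),&j\text{ even},\\ j^2/(1+j^2+k_R^2),&j\text{ odd}.\end{cases}
\end{equation}
By hypothesis no $\beta_j$ vanishes. Hence $e_N$ lies in the span of $e_0,\cA e_0,\dots,\cA^Ne_0$.

Let $d$ be the perturbation with $\hat\psi=(1,-1)$, that is, $d=-(1+k_R^2)(1,-1)$. Then
\[
\cA d=0,\qquad\cB d=-iFe_1=\tfrac12\cA e_0,\qquad\cD d=(0,-1)=-\tfrac12e_0+\tfrac12(1,-1).
\]
For a smooth complex function $v(t)$ supported in $(0,1)$, choose the force
\[
\hat f=\gamma^{-1}v'd-\tfrac12v\,(1,-1),
\]
which is thermal and independent of $y$. The solution from rest is $\hat q=\gamma^{-1}vd+z$, where
\begin{equation}
\partial_tz=(\Gamma'\cA+\gamma\Gamma\cB+\gamma\cD)z-\tfrac12v\,(1-\Gamma\cA)e_0,\qquad z(0)=0.
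\label{eq:z}
\end{equation}
In particular $\hat q(1)=z(1)$. The solution of \eqref{eq:z} is continuous in $\gamma$ down to $\gamma=0$, where
\[
z(1)=-\frac12\int_0^1v(t)\,e^{-\Gamma(t)\cA}\,(1-\Gamma(t)\cA)\,e_0\,\mathrm dt.
\]
As $v$ varies, these vectors form a linear space. Concentrating $v$ near a point shows that its $L^2$ closure contains
\[
e^{-\tau\cA}(1-\tau\cA)e_0=\sum_{j\ge0}\frac{(j+1)(-\tau)^j}{j!}\cA^je_0
\]
for every $\tau$ in the range of $\Gamma$, which is an interval containing $0$. Differentiating at $\tau=0$ shows that the closure contains every $\cA^je_0$, and hence every $e_N$.

The field $\re[e^{ix}e_N]$ has $G_1=G_2$ and $G_1/E\ge(1+N^2)/2$. We can therefore choose first $N$, then $v$, and then a small $\gamma>0$, so that the energy $E_*>0$ and the top-layer potential enstrophy $G_*$ of $\re[e^{ix}\hat q(1)]$ satisfy
\begin{equation}
G_*>(M^2+F)E_*.
\label{eq:target}
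\end{equation}
These choices are now fixed.

\paragraph{One pulse of the full equations.}
Let $\lambda>0$ be small and let $0<\nu\le\lambda^4$. On $0\le t\le1$, apply the force $\bar f+\lambda\re[e^{ix}\hat f]$ to any initial state with $\|q(0)\|\le\lambda^2$, where $\|\cdot\|$ is the $L^2$ norm. The smooth field $q^a=\bar q+\lambda\re[e^{ix}\hat q]$ satisfies \eqref{eq:model} up to a residual of norm $O(\lambda^2)$.

Let $\tilde q=q-q^a$, with streamfunction $\tilde\psi$. The difference of the Jacobians is $J(\psi_\alpha,\tilde q_\alpha)+J(\tilde\psi_\alpha,q^a_\alpha)$, and the first of these terms is orthogonal to $\tilde q_\alpha$. Therefore
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\tilde q\|^2+\nu\|(-\nabla^2)^{(p+2)/2}\tilde\psi\|^2\le C\|\tilde q\|^2+C\lambda^2\|\tilde q\|,
\]
with $C$ independent of $\lambda$, $\nu$ and the initial state. By Gronwall's inequality, $\|\tilde q\|=O(\lambda^2)$ and the time integral of the viscous term is $O(\lambda^4)$.

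Write $\eps(t)$ and $\eta(t)$ for the instantaneous right sides of \eqref{eq:bE} and \eqref{eq:bG}. Since $\nu\le\lambda^4$ and $\bar q(1)=0$,
\begin{equation}
\int_0^1\eps\,\mathrm dt=O(\lambda^4),\qquad E(1)=\lambda^2E_*+O(\lambda^3),\qquad G_1(1)=\lambda^2G_*+O(\lambda^3).
\end{equation}

\paragraph{The pause.}
Now switch off the force until $\|q\|$ first returns to $\lambda^2$. During the pause, the energy budget gives $\int\eps\,\mathrm dt\le E(1)$. Since $\eps(t)\ge c\nu\|q\|^2$ for some $c>0$, the pause lasts at most $E(1)/(c\nu\lambda^4)$.

During the pause, viscosity removes $G_1(1)-O(\lambda^4)$ of potential enstrophy from the top layer. Inequality \eqref{eq:quarter} holds at each instant between the viscous dissipation rates, and $\eta(t)\ge0$ during the pulse. Over the whole cycle we obtain
\[
\int\eta\,\mathrm dt\ge\lambda^2(G_*-FE_*/4)-O(\lambda^3),\qquad
\int\eps\,\mathrm dt\le\lambda^2E_*+O(\lambda^3).
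\]
By \eqref{eq:target}, the ratio of these integrals exceeds $M^2+F/2$ once $\lambda$ is small enough.

The cycle ends with $\|q\|=\lambda^2$, so it can be repeated indefinitely. The cycles have bounded duration and $\|q\|$ grows at most exponentially within each, so the solution is bounded. Every limit of its time averages has $\eps>0$ and $\eta/\eps>M^2$. This proves Proposition~\ref{p:unbounded}.

\section{Travelling waves that violate the flux inequality}
\label{app:wave}

Here we prove Proposition~\ref{p:violation}. Take $k_0=1$ and write $a_k=\nu k^{2p}$. For fields that depend only on $\mathbf x-\mathbf ct$, equation \eqref{eq:model} becomes $\cM\psi=J(\psi,q)-f$, where $\cM$ is the Fourier multiplier
\[
\cM(\bfk)=-i(\bfk\cdot\mathbf c)(k^2+S)+k^2\operatorname{diag}(a_k,a_k+\nu_E).
\]
Its Hermitian part is at least $\nu k^{2p+2}$, so $\cM^{-1}$ gains at least four derivatives. The Jacobian term is a bounded quadratic map from $H^\ell$ to $H^{\ell-3}$ for integers $\ell\ge3$, and we fix $\ell\ge p+2$. Given a trigonometric polynomial $\psi^{(1)}$, put $f=-\lambda\cM\psi^{(1)}$. For small $\lambda$, the contraction mapping theorem gives a solution
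\begin{equation}
\psi=\lambda\psi^{(1)}+\lambda^2\chi+O(\lambda^3)\ \text{ in }H^\ell,\qquad\cM\chi=J(\psi^{(1)},q^{(1)}),
\label{eq:exp}
\end{equation}
which is smooth by iteration.

Let $\bfk_1=(1,0)$ and $\bfk_2=(1,1)$. Given $\Omega>0$ and a real $\omega$, choose $\mathbf c$ so that $-\bfk_1\cdot\mathbf c=\Omega/2+\omega$ and $-\bfk_2\cdot\mathbf c=\Omega/2-\omega$. Put
\[
X_j=a_{|\bfk_j|}-i\bfk_j\cdot\mathbf c,\qquad Y_j=X_j+\nu_E.
\]
Let $\psi^{(1)}$ have the coefficient $(Y_j,-X_j)$ at $\bfk_j$ and its conjugate at $-\bfk_j$. The two components of $\cM\psi^{(1)}$ at $\bfk_j$ add up to $|\bfk_j|^2(X_jY_j-Y_jX_j)=0$, so the force is thermal.

Beyond the forcing range, $\chi$ contains only the wavevectors $\pm(2,1)$, for which $k^2=5$. Hence, for $\sqrt2\le K<\sqrt5$,
\begin{equation}
\Pi_E(K)=\lambda^4d_E+O(\lambda^5),\qquad\Pi_G(K)=\lambda^4d_G+O(\lambda^5),
\label{eq:lead}
\end{equation}
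where $d_E$ and $d_G$ are the dissipation rates of that component of $\chi$. The coefficients of the two Jacobians at $(2,1)$ are
\begin{equation}
J_1=Y_1Y_2-F\nu_E(X_1-X_2),\qquad J_2=X_1X_2+F\nu_E(X_1-X_2).
\end{equation}

Let $(\chi_1,\chi_2)$ be the coefficient of $\chi$ at $(2,1)$. Put $\Phi=\chi_1+\chi_2$, $\Theta=\chi_1-\chi_2$, $\bar a=5^p\nu+\nu_E/2$ and $\rho=1+2F/5$. The sum and difference of the equations for $\chi$ in \eqref{eq:exp} are
\begin{align}
5[(i\Omega+\bar a)\Phi-\nu_E\Theta/2]&=J_1+J_2,\\
5[(i\rho\Omega+\bar a)\Theta-\nu_E\Phi/2]&=J_1-J_2.\label{eq:diff}
\end{align}
Therefore
\begin{equation}
\Theta=\frac{\nu_E(J_1+J_2)/2+(i\Omega+\bar a)(J_1-J_2)}{5\Delta},\qquad
\Delta=(i\Omega+\bar a)(i\rho\Omega+\bar a)-\frac{\nu_E^2}{4},
\end{equation}
and $\im\Delta=(1+\rho)\bar a\Omega>0$. From \eqref{eq:DG} and \eqref{eq:diff},
\begin{equation}
d_G-5d_E=10F\re[\Theta^*(\bar a\Theta-\nu_E\Phi/2)]=2F\re[\Theta^*(J_1-J_2)].
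\label{eq:defect}
\end{equation}

For the first claim, fix $\Omega$ and let $|\omega|\to\infty$. Then $J_1+J_2=2\omega^2+O(\omega)$ and $J_1-J_2=-4iF\nu_E\omega+O(1)$. Thus $\Theta=\nu_E\omega^2/(5\Delta)+O(\omega)$, and
\[
d_G-5d_E=\frac{8F^2\nu_E^2\im\Delta}{5|\Delta|^2}\,\omega^3+O(\omega^2).
\]
For large negative $\omega$ we have $d_G<5d_E$. By \eqref{eq:lead}, for small $\lambda$ the flux inequality fails on an interval of $K$ ending at $\sqrt5$.

For the second claim, evaluate the algebraic expressions above at $\nu=0$, fix $\omega<0$, and let $\Omega\to0^+$. Up to errors $O(\Omega)$,
\[
J_1=\omega^2+\nu_E^2-2iF\nu_E\omega,\qquad J_2=\omega^2+2iF\nu_E\omega,\qquad i\Omega\Theta=\frac{2J_1}{5(1+\rho)}.
\]
Substituting in \eqref{eq:defect},
\[
d_G-5d_E=\frac{8F^2\nu_E\,\omega\,(2\omega^2+\nu_E^2)}{5(1+\rho)\,\Omega}+O(1)\to-\infty.
\]
Meanwhile \eqref{eq:diff} reads $5\nu_E\chi_2=5i\rho\Omega\Theta-(J_1-J_2)$, so $d_E=10\nu_E|\chi_2|^2$ stays bounded. Hence $d_G<0$ for some small $\Omega>0$. At this $\Omega$ we have $\Delta\neq0$, so the expressions are continuous in $\nu$, and $d_G<0$ persists for small $\nu>0$. For such $\nu$ we also have $d_E>0$, since $(\chi_1,\chi_2)\ne0$. Taking $\lambda$ small in \eqref{eq:lead} completes the proof.

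\end{document}
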